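\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\cite}{\citet}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dto}{\xrightarrow{d}}

\begin{document}

\title[Necessary and sufficient conditions for Wilks' theorem]
{Necessary and sufficient conditions for Wilks' theorem in models satisfying linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distributions for which the empirical likelihood ratio obeys Wilks' theorem. For a nondegenerate estimating function of any fixed dimension, the $\chi^2$ limit holds if and only if the function is centered and lies in the generalized domain of attraction of the normal law. In every other case the test over-rejects: for some $\kappa<1$, the upper limit of its rejection probability is at least $\alpha^\kappa$ at each small nominal level $\alpha$. No moment or symmetry assumption is made. This dichotomy holds for the power divergence of index $\gamma$ exactly when $\gamma<1/\log 2$, a range which contains the Hellinger, Kullback-Leibler and modified $\chi^2$ divergences. When the parameter is estimated we show, under moments of order $4/3$, that the test of the model is governed in the same way by the overidentifying components of the estimating function.
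\end{abstract}

\maketitle

\section{Introduction and notation}

\noindent Let $X,X_1,X_2,\ldots$ be independent with common law $P_0$ on a measurable space $(\mathcal X,\mathcal B)$. Let $g:\mathcal X\times\Theta\to\R^l$ be a given function, with $\Theta\subset\R^d$. We write $\mathcal M_\theta$ for the set of signed measures $Q$ of total mass one such that
\begin{equation*}
\int g(x,\theta)\,dQ(x)=0,
\end{equation*}
and $\mathcal M$ for the union of these sets. A hypothesis about this model can be tested by computing a divergence between the hypothesis and the empirical measure, and comparing it with a $\chi^2$ quantile. We study two questions.

\textit{Problem 1}: For a given $\theta$, which laws $P_0$ make the statistic for ``$P_0\in\mathcal M_\theta$'' asymptotically $\chi^2$? What happens to the level for the other laws?

\textit{Problem 2}: What are the answers for the hypothesis ``$P_0\in\mathcal M$'', where $\theta$ has to be estimated?

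\subsection{Earlier work and motivations}

The $\chi^2$ limit of the empirical likelihood (EL) ratio is due to \cite{Owen1988,Owen1990} for a given $\theta$, and to \cite{QL1994} for an estimated one. \cite{Baggerly1998} and \cite{NS2004} extended it to power divergences and to generalized empirical likelihood. \cite{BK2008,BK2012} treated general $\phi$-divergences. Their limit theorems under the model are our starting point.

All these results require $g$ to have a finite second moment, and this is known not to be necessary. For a real mean, \cite{CLL2017} proved that the $\chi^2$ limit of EL persists in the domain of attraction of the normal law. \cite{HMV2009} give general conditions under which EL is close to a quadratic form. For heavier tails, \cite{Peng2004} modifies the statistic.

Converse results are known for the quadratic form itself. \cite{GGM1997} proved that Student's statistic is asymptotically standard normal only for centered laws attracted to the normal law. \cite{GG2004} obtained the multivariate version for symmetric vectors. \cite{WZ2026} recently removed the symmetry and characterized the $\chi^2$ limit of Hotelling's statistic. This settles the first question of Problem 1 for the $\chi^2$-divergence, and it is the closest result to ours.

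These converses do not transfer to other divergences. The usual approximation of the EL ratio by Hotelling's statistic requires every observation to be negligible, and negligibility is what a converse has to prove. We know of no earlier converse for EL, even when $l=1$.

We answer Problem 1 for EL and for a class of divergences which includes the Hellinger, Kullback-Leibler and modified $\chi^2$ ones. The conclusion is stronger than a converse: such a test is either asymptotically exact or over-rejects at all small levels. This stronger conclusion is false for Hotelling's statistic, and we find the exact index at which it stops among power divergences. We then answer Problem 2 under a smoothness condition on $g$ and moments of order $4/3$. The sufficiency statements follow the usual quadratic approximation. The main new results are the necessity statements and the threshold.

\subsection{Minimum divergence statistics}

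Throughout, $\varphi:\R\to[0,+\infty]$ is convex and lower semicontinuous, with $\varphi(1)=0$ and
\begin{equation}\label{phi}
\varphi(1+u)=\tfrac12u^2+o(u^2)\qquad(u\to0).
\end{equation}
Any divergence function with $\varphi''(1)>0$ has this form after division by $\varphi''(1)$. Put
\begin{equation*}
T_n(\theta):=2\inf\Big\{\sum_{i=1}^n\varphi(w_i):\ \sum_{i=1}^nw_i=n,\ \sum_{i=1}^nw_i\,g(X_i,\theta)=0\Big\},
\end{equation*}
with $\inf\emptyset=+\infty$, and $T_n(\Theta):=\inf_{\theta\in\Theta}T_n(\theta)$. In the notation of \cite{BK2008}, these statistics are $2n\widehat\phi(\mathcal M_\theta,P_0)$ and $2n\widehat\phi(\mathcal M,P_0)$. A minimizer of $T_n(\cdot)$ is denoted $\widehat\theta_\phi$.

The power divergences are given for $w>0$ by
\begin{equation*}
\varphi_\gamma(w):=\frac{w^\gamma-\gamma w+\gamma-1}{\gamma(\gamma-1)},
\end{equation*}
with limits taken at $\gamma=0$, $\gamma=1$ and $w=0$, and with $\varphi_\gamma=+\infty$ on the negative axis. The indices $-1,0,\frac12,1$ give the modified $\chi^2$, EL, Hellinger and Kullback-Leibler statistics. By the \emph{$\chi^2$-divergence} we mean $\varphi(w)=\frac12(w-1)^2$ on the whole line.

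We use the conjugate $\varphi^*$ through the concave function
\begin{equation*}
\rho(v):=\inf_{w\in\R}\{\varphi(w)+vw\}=-\varphi^*(-v)\in[-\infty,+\infty[.
\end{equation*}

A random vector $Y$ in $\R^l$ is \emph{full} if it is not concentrated on an affine hyperplane. Let $Y_i$ be independent copies of $Y$. The relevant property of $Y$ is the following.
\begin{enumerate}
\item[(N)] There are nonrandom matrices $A_n$ with $s_n:=A_n\sum_{i=1}^nY_i\dto\mathcal N(0,I_l)$.
\end{enumerate}
Equivalently, $Y$ is centered and belongs to the generalized domain of attraction of the normal law; see \cite{HK1980} and \cite{GG2004}. A full centered vector with finite variance satisfies (N). So does a pair of independent symmetric variables, one Gaussian and one with tail $\P(|Y|>t)=t^{-2}$, although its coordinates need different normalizations.

\begin{definition}
A sequence of statistics $T_n$ is \emph{liberal} if there is $\kappa\in\,]0,1[$ such that
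\begin{equation*}
\limsup_{n\to\infty}\P(T_n>x)\ge e^{-\kappa x/2}\quad\text{for all sufficiently large }x.
\end{equation*}
\end{definition}

\noindent Let $q_k(\alpha)$ be the upper $\alpha$-quantile of the $\chi^2_k$ law. Since $q_k(\alpha)\sim2\log(1/\alpha)$ as $\alpha\to0$, a liberal sequence satisfies, for some $\kappa'<1$ and every $k$,
\begin{equation}\label{level}
\limsup_{n\to\infty}\P\big(T_n>q_k(\alpha)\big)\ge\alpha^{\kappa'}\quad\text{for all sufficiently small }\alpha.
\end{equation}

\noindent Section 2 treats Problem 1 and Section 3 treats Problem 2. Section 4 specializes the results to EL and the power divergences, and states what remains open. The proofs are collected in Section 5.

\section{Asymptotic properties for a given $\theta$}

\noindent Fix $\theta$ and put $Y:=g(X,\theta)$, $Y_i:=g(X_i,\theta)$. We assume only that $Y$ is full, that is, that the functions $1,g_1(\cdot,\theta),\ldots,g_l(\cdot,\theta)$ are linearly independent modulo $P_0$-null sets. Let $(\widehat c_0,\widehat c)\in\R\times\R^l$ denote a maximizer of the dual criterion
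\begin{equation*}
(t_0,t)\mapsto t_0-\frac1n\sum_{i=1}^n\varphi^*(t_0+t^TY_i).
\end{equation*}
We begin with the direct statement, which holds for every divergence.

\begin{theorem}\label{direct}\
\begin{enumerate}
\item If $Y$ satisfies {\rm(N)}, then $T_n(\theta)=|s_n|^2+o_P(1)\dto\chi^2_l$. Moreover $\widehat c$ exists with probability tending to one, and $(A_n^T)^{-1}\widehat c\dto\mathcal N(0,I_l)$.
\item If $\E|Y|<\infty$ and $\E Y\ne0$, then $T_n(\theta)\to+\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
If $Y$ is centered with finite covariance $\Omega$, the choice $A_n=(n\Omega)^{-1/2}$ gives the limits found by \cite{BK2008}. Part (2) is elementary. It gives the consistency of the EL test for unbounded $Y$, a case which that paper left undecided. For $l=1$, \cite{GC2019} obtain the rate of growth of the EL ratio under conditions on the sample extremes.
\end{remark}

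\noindent For the converse, set $\Psi(v):=e^{\rho(v)}+e^{\rho(-v)}$. We say that $\varphi$ satisfies \emph{condition} (C) if one of the following holds.
\begin{enumerate}
\item[(C.1)] $\Psi(v)\ge2$ for all $v$, and $\liminf_{v\to+\infty}\Psi(v)>2$.
\item[(C.2)] $\limsup_{v\to+\infty}v^{-2}e^{\rho(v)}=+\infty$.
\end{enumerate}
This condition involves the divergence only, and not $P_0$. The next theorem is our main result.

\begin{theorem}\label{main}
Let $\varphi$ satisfy {\rm(C)} and let $Y$ be full. If $Y$ does not satisfy {\rm(N)}, then $T_n(\theta)$ is liberal. Consequently the following are equivalent:
\begin{enumerate}
\item[(a)] $Y$ is centered and belongs to the generalized domain of attraction of the normal law;
\item[(b)] $T_n(\theta)\dto\chi^2_l$;
\item[(c)] $\limsup_n\P(T_n(\theta)>q_l(\alpha))\le\alpha$ for some sequence of levels $\alpha$ decreasing to $0$.
\end{enumerate}
\end{theorem}

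\begin{remark}
For EL we have $e^{\rho(v)}=(1+v)_+$ and $\Psi(v)=\max(2,1+|v|)$, so (C.1) holds. This case shows the idea of the proof. If $Y$ is centered, then $\prod_i(1+\lambda^TY_i)$ has mean one, a fact which underlies the betting methods of \cite{WR2024}. But $e^{T_n(\theta)/2}$ dominates the product of the \emph{positive parts}. Observations with $|\lambda^TY_i|>1$ make the mean of that product grow exponentially, for $\lambda$ or for $-\lambda$. Cram\'er's change of measure turns this growth into a tail heavier than any $\chi^2$ tail. Only one vector $\lambda$ is used at a time, so the dimension causes no difficulty.

For the $\chi^2$-divergence the opposite inequality $\Psi\le2$ holds. It is the basis of the exponential bounds of \cite{dlP1999} for symmetric variables.
\end{remark}

\section{Estimates and tests of model}

\noindent We now let $\theta$ vary, under the following assumptions.
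\begin{enumerate}
\item[(A.1)] $\Theta$ is compact, $g(x,\cdot)$ is continuous for all $x$, and $\E\sup_\theta|g(X,\theta)|<\infty$.
\item[(A.2)] The equation $\E g(X,\theta)=0$ has a unique solution $\theta_0$. It is interior to $\Theta$, and $Y:=g(X,\theta_0)$ is full.
\item[(A.3)] There are an $l\times d$ matrix function $D$ and a function $L\ge0$ such that, for all $x$ and all $\theta$ in a neighborhood of $\theta_0$,
\begin{equation*}
|g(x,\theta)-g(x,\theta_0)-D(x)(\theta-\theta_0)|\le L(x)|\theta-\theta_0|^2 .
\end{equation*}
The variables $|Y|^{4/3}$, $\|D(X)\|^{4/3}$ and $L(X)$ are integrable, and $G:=\E D(X)$ has rank $d$.
\end{enumerate}
Let $\Gamma$ be an $l\times(l-d)$ matrix with orthonormal columns such that $\Gamma^TG=0$. The vector $Y^\circ:=\Gamma^TY$ collects the overidentifying components of $Y$. It is full and centered.

\begin{theorem}\label{model}
Assume {\rm(A.1-3)} and $l>d$.
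\begin{enumerate}
\item For every $\varphi$, if $Y^\circ$ satisfies {\rm(N)}, then $T_n(\Theta)\dto\chi^2_{l-d}$.
\item If $\varphi$ satisfies {\rm(C)} and $Y^\circ$ does not satisfy {\rm(N)}, then $T_n(\Theta)$ is liberal.
\item For the $\chi^2$-divergence, $T_n(\Theta)\dto\chi^2_{l-d}$ implies that $Y^\circ$ satisfies {\rm(N)}.
\end{enumerate}
\end{theorem}

\noindent Thus, under (C) or for the $\chi^2$-divergence, the test of the model has its $\chi^2$ limit if and only if $Y^\circ$ satisfies (N). The other components of $Y$ need only have moments of order $4/3$. When all of $Y$ satisfies (N), we also obtain the limit laws of the estimate and of the simple test on the parameter.

\begin{theorem}\label{estimate}
Assume {\rm(A.1-3)} and that $Y$ satisfies {\rm(N)}. Put $J_n:=nA_nG$. Then, for every $\varphi$,
\begin{equation*}
(J_n^TJ_n)^{1/2}(\widehat\theta_\phi-\theta_0)\dto\mathcal N(0,I_d)
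\quad\text{and}\quad T_n(\theta_0)-T_n(\Theta)\dto\chi^2_d .
\end{equation*}
\end{theorem}

\noindent With a finite covariance $\Omega$ we may take $J_n^TJ_n=nG^T\Omega^{-1}G$, which gives the usual asymptotic variance.

\begin{example}
Take $g(x,\theta)=(x-\theta,\ x^2-2\theta^2-1)^T$, the model simulated by \cite{QL1994} and \cite{BK2008}. Their theorems require $\E X^4<\infty$. Suppose only that the model holds, that $\E|X|^{8/3}<\infty$, and that $X$ takes at least three values. Let $\Theta$ be a compact interval with $\theta_0$ in its interior. Here $Y^\circ$ is proportional to $(X-2\theta_0)^2-2\theta_0^2-1$. Hence the EL test of the model is asymptotically $\chi^2_1$ if and only if $(X-2\theta_0)^2$ is attracted to the normal law.
\end{example}

\section{Empirical likelihood and the power divergences}

\noindent The next theorem gives the exact range of Theorem \ref{main} among power divergences. Note that $\varphi_\gamma(0)=1/\gamma$ for $\gamma>0$.

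\begin{theorem}\label{power}\
\begin{enumerate}
\item If $\gamma<1/\log2=1.44\ldots$, then $\varphi_\gamma$ satisfies {\rm(C)}.
\item Let $\varphi$ be any divergence function with $\varphi(0)\le\log2$. There is a real symmetric $Y$ with $\E|Y|=\infty$ such that
\begin{equation*}
\limsup_{n\to\infty}\P(T_n(\theta)>x)\le2^{\,1-x/(2\varphi(0))}\le 2e^{-x/2}\quad\text{for all }x>0.
\end{equation*}
\end{enumerate}
Hence $T_n(\theta)$ is liberal for every full $Y$ violating {\rm(N)} if and only if $\gamma<1/\log2$.
\end{theorem}

\begin{remark}
\cite{BK2008} single out five smooth divergences. Theorems \ref{main} and \ref{power} characterize the $\chi^2$ limit for four of them, namely EL, Hellinger, Kullback-Leibler and modified $\chi^2$. The fifth, the $\chi^2$-divergence, is covered by \cite{WZ2026}. It has $\varphi(0)=\frac12<\log2$, so by part (2) the implication (c)$\Rightarrow$(a) is false for it.
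\end{remark}

\begin{remark}
Part (2) refutes the dichotomy for $\gamma\ge1/\log2$, but it does not refute the implication (b)$\Rightarrow$(a). We have not been able to decide that implication for these indices. It also remains open for the other functions $\varphi$ violating (C), apart from the $\chi^2$-divergence.
\end{remark}

\section{Proofs}

\subsection{Preliminary results}

We write $\one=(1,\ldots,1)^T\in\R^n$ and
\begin{equation*}
\mathcal W_n(C):=\{w\in\R^n:|w-\one|\le C\},
\end{equation*}
where $|\cdot|$ is the Euclidean norm. The definition of $\rho$ gives, for all weights $w_i$ and all vectors $\lambda,y_i$,
\begin{equation}\label{weak}
\sum_i\varphi(w_i)\ge\sum_i\rho(\lambda^Ty_i)-\lambda^T\sum_iw_iy_i .
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} For each $K$ there is $C$, independent of $n$, such that $\sum_i\varphi(w_i)\le K$ implies $w\in\mathcal W_n(C)$.

{\rm(ii)} We have $\rho(v)\le v$ for all $v$, and $\rho(v)\ge v-\frac12v^2+o(v^2)$ as $v\to0$.
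\end{lemma}

\begin{proof}
Let $0<\eta<1$. By (\ref{phi}) there is $u_0>0$ with $\varphi(1+u)\ge(1-\eta)u^2/2$ for $|u|\le u_0$. By convexity, $\varphi(1+u)\ge(1-\eta)u_0|u|/2$ for $|u|>u_0$. So a bound on $\sum\varphi(w_i)$ controls the sum of squares of the small deviations $w_i-1$ and the sum of moduli of the large ones. This proves (i).

Next, $\rho(v)-v=\inf_u\{\varphi(1+u)+vu\}\le0$. The same two bounds show that this infimum is at least $-v^2/(2(1-\eta))$ when $|v|\le(1-\eta)u_0/2$.
\end{proof}

\noindent By (i) and lower semicontinuity, the infimum defining $T_n(\theta)$ is attained when it is finite. Under (A.1) the same is true of $T_n(\Theta)$.

For a full vector $Y$, put
\begin{equation*}
m(\lambda):=\E\min\{(\lambda^TY)^2,1\},\qquad V_n:=\sum_{i=1}^n(Y_i-\overline Y_n)(Y_i-\overline Y_n)^T .
\end{equation*}
The restriction of the law of $Y$ to a large ball is still full. Keeping only the observations in that ball, we find $c>0$ such that
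\begin{equation}\label{full}
m(\lambda)\ge c|\lambda|^2\ \text{ for small }\lambda,\qquad V_n\ge cnI_l\ \text{ for large $n$, a.s.}
\end{equation}

We use three classical results.

\smallskip
\noindent(F.1) \citep{HK1980}. A full centered vector $Y$ satisfies (N) if and only if
\begin{equation}\label{HK}
\P(|\lambda^TY|>1)=o(m(\lambda))\qquad\text{as }\lambda\to0,\ \lambda\ne0 .
\end{equation}
This is their condition $\sup_{|u|=1}t^2\P(|u^TY|>t)/\E\min\{(u^TY)^2,t^2\}\to0$ as $t\to\infty$, written with $\lambda=u/t$.

\smallskip
\noindent(F.2) Under (N), the matrix $A_n$ is invertible for large $n$, and $\xi_i:=A_nY_i$ satisfies
\begin{equation*}
\max_{i\le n}|\xi_i|=o_P(1),\qquad\sum_{i=1}^n\xi_i\xi_i^T=I_l+o_P(1).
\end{equation*}
These are the normal convergence criterion and Raikov's theorem; see \cite{Maller1993} and \cite{VMK1996}. Together with (\ref{full}) they give $\|A_n\|=O(n^{-1/2})$.

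\smallskip
\noindent(F.3) (Marcinkiewicz-Zygmund). If $\E|f(X)|^p<\infty$ with $0<p<2$, then $\sum_{i\le n}f(X_i)=n\mu+o(n^{1/p})$ a.s., where $\mu=\E f(X)$ if $p\ge1$ and $\mu=0$ if $p<1$.

\smallskip
Under (N), define
\begin{equation*}
v_n(h):=2\inf\Big\{\sum_i\varphi(w_i):\ \sum_iw_i=n,\ \sum_iw_i\xi_i=h\Big\}.
\end{equation*}
Put $\widetilde\xi_i:=\xi_i-s_n/n$ and $Q_n:=\sum_i\widetilde\xi_i\widetilde\xi_i^{\,T}$, so that $Q_n=I_l+o_P(1)$. The weights
\begin{equation}\label{weights}
w_i(h):=1+\widetilde\xi_i^{\,T}Q_n^{-1}(h-s_n)
\end{equation}
satisfy both constraints in the definition of $v_n(h)$.

\begin{lemma}\label{quad}
Assume {\rm(N)}. Uniformly for $h$ in bounded sets, $\max_i|w_i(h)-1|=o_P(1)$, and each of $|w(h)-\one|^2$, $2\sum_i\varphi(w_i(h))$ and $v_n(h)$ equals $|h-s_n|^2+o_P(1)$.
\end{lemma}

\begin{proof}
The statements about $w(h)$ follow from (F.2) and (\ref{phi}), and they give the upper bound for $v_n(h)$. For the lower bound, apply (\ref{weak}) with $y_i=\xi_i$ and $\lambda=s_n-h$. By Lemma \ref{basic}(ii) and (F.2),
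\begin{equation*}
\tfrac12v_n(h)\ge\lambda^T(s_n-h)-\tfrac12|\lambda|^2+o_P(1)=\tfrac12|h-s_n|^2+o_P(1).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{direct}}

\emph{Part (1).} We have $T_n(\theta)=v_n(0)$, so the first assertion follows from Lemma \ref{quad}.

For the second, consider the convex function
\begin{equation*}
F(a,h):=\inf\Big\{\sum_i\varphi(w_i):\ \sum_iw_i=a,\ \sum_iw_i\xi_i=h\Big\}.
\end{equation*}
With probability tending to one, all $w_i(0)$ are interior to the domain of $\varphi$ and the vectors $(1,\xi_i)$ span $\R^{l+1}$. Then $F$ is finite near $(n,0)$, so it has subgradients there. Its conjugate is $\sum_i\varphi^*(t_0+t^T\xi_i)$. Hence these subgradients are exactly the pairs $(\widehat c_0,t)$ with $t=(A_n^T)^{-1}\widehat c$.

In particular $2t^Th\le v_n(h)-v_n(0)$ for all $h$. Taking $|h|=\varepsilon$ in Lemma \ref{quad} gives $|t+s_n|\le\varepsilon/2+o_P(1)$. Since $\varepsilon$ is arbitrary, $t=-s_n+o_P(1)$.

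\smallskip
\noindent\emph{Part (2).} If $T_n(\theta)\le K$, Lemma \ref{basic}(i) provides $w\in\mathcal W_n(C)$ with $\sum w_iY_i=0$. Then
\begin{equation*}
\Big|\sum_iY_i\Big|=\Big|\sum_i(w_i-1)Y_i\Big|\le C\Big(\sum_i|Y_i|^2\Big)^{1/2}.
\end{equation*}
By (F.3), the left side is a.s.\ equivalent to $n|\E Y|$ and the right side is $o(n)$. So a.s.\ this happens for finitely many $n$ only. \qed

\subsection{Proof of Theorem \ref{main}}

The first step is a change of measure. We use the conventions $e^{-\infty}=0$ and $(-\infty)^2e^{-\infty}=0$.

\begin{lemma}\label{tilt}
Let $r:=\min(\rho,K)$ with $K>0$, and let $\delta>0$. Let $Z_k$ be real random variables such that
\begin{equation*}
0<m_k:=\E\min(Z_k^2,1)\to0,\qquad \E e^{r(Z_k)}\ge1+\delta m_k .
\end{equation*}
Then there is $\kappa\in\,]0,1[$ with the following property. For every large $x$ there are integers $n_k\to\infty$, with $n_km_k$ bounded, such that the sum $S_k$ of $n_k$ independent copies of $r(Z_k)$ satisfies
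\begin{equation*}
\liminf_{k\to\infty}\P(S_k>x)\ge e^{-\kappa x}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $r$ is bounded above and is $O(|v|)$ near $0$. So there is $b>0$ such that
\begin{equation*}
(e^{r(v)}-1)^2\le b\min(v^2,1),\qquad r(v)^2e^{r(v)}\le b\min(v^2,1).
\end{equation*}
Put $z_k:=\E e^{r(Z_k)}$ and $\ell_k:=\log z_k$. Then $\delta m_k\le z_k-1\le(bm_k)^{1/2}$. Hence $\ell_k\to0$ and, for large $k$,
\begin{equation}\label{mk}
bm_k\le b_1\ell_k,\qquad\text{where }b_1:=2b/\delta .
\end{equation}

Tilt the law of $Z_k$ by the density $f_k:=e^{r(Z_k)}/z_k$. Let $\mu_k$ and $\sigma_k^2$ be the mean and variance of $r(Z_k)$ under the tilted law. We have $\mu_k-\ell_k=\E f_k\log f_k$, which lies between $0$ and $\E(f_k-1)^2\le bm_k$. Also $\sigma_k^2\le bm_k$. By (\ref{mk}),
\begin{equation*}
\ell_k\le\mu_k\le(1+b_1)\ell_k,\qquad\sigma_k^2\le b_1\mu_k .
\end{equation*}

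Fix $y>0$ and take $n_k:=\lceil y/\mu_k\rceil$. Then $n_k\to\infty$ and $n_k\mu_k\to y$. Moreover $n_k\ell_k\ge y/(1+b_1)$, and $n_km_k$ is bounded by (\ref{mk}). Chebyshev's inequality shows that the event
\begin{equation*}
|S_k-y|<2\sqrt{b_1y}
\end{equation*}
has probability at least $3/4-o(1)$ under the product of the tilted laws. On this event the original product law has density $\exp(n_k\ell_k-S_k)$ with respect to the tilted one. Therefore
\begin{equation*}
\liminf_{k\to\infty}\P\big(S_k>y-2\sqrt{b_1y}\big)\ge\frac34\exp\Big(-\frac{b_1}{1+b_1}\,y-2\sqrt{b_1y}\Big).
\end{equation*}
Choose $y$ so that $y-2\sqrt{b_1y}=x$. Since $y/x\to1$ as $x\to\infty$, any $\kappa$ strictly between $b_1/(1+b_1)$ and $1$ has the required property.
\end{proof}

\begin{proposition}\label{key}
Let $\varphi$ satisfy {\rm(C)}, and let $Y$ be a full vector for which {\rm(\ref{HK})} fails. There is $\kappa\in\,]0,1[$ such that, for every large $x$, one can find $n_k\to\infty$ and nonrandom vectors $\lambda_k=O(n_k^{-1/2})$ with
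\begin{equation*}
\liminf_{k\to\infty}\P\Big(2\sum_{i=1}^{n_k}\rho(\lambda_k^TY_i)>x\Big)\ge e^{-\kappa x/2}.
\end{equation*}
\end{proposition}

\begin{proof}
There are $\delta>0$ and nonzero vectors $\tau_k\to0$ with $\P(|\tau_k^TY|>1)\ge\delta m(\tau_k)$. For $a\ge1$ we have $m(a\tau_k)\le a^2m(\tau_k)$, and so
\begin{equation}\label{jump}
\P(|a\tau_k^TY|>a)\ge\delta a^{-2}m(a\tau_k).
\end{equation}
Write $r=\min(\rho,K)$ and $\Psi_K(v):=e^{r(v)}+e^{r(-v)}$. We claim that $a\ge1$, $K>0$ and $\delta'>0$ can be chosen so that
\begin{equation}\label{gain}
\E\Psi_K(a\tau_k^TY)-2\ge2\delta'\,m(a\tau_k)\quad\text{for all }k.
\end{equation}

Under (C.1), take $K=\log3$, so that $\Psi_K\ge\min(\Psi,3)$. Then $\Psi_K(v)-2\ge c\,1_{\{|v|>a\}}$ for some $c>0$ and $a\ge1$. Now (\ref{gain}) follows from (\ref{jump}).

Under (C.2), the concave function $\rho$ is unbounded above on $]0,+\infty[$, hence nondecreasing. By Lemma \ref{basic}(ii) there is $v_0\in\,]0,1]$ with $v-v^2\le\rho(v)\le v$ for $|v|\le v_0$. Take $a\ge1$ such that $K:=\rho(a)\ge1$. For $|v|\le v_0$ we have $\Psi_K(v)-2\ge\rho(v)+\rho(-v)\ge-2v^2$. For all $v$ we have $\Psi_K(v)\ge0$, and for $|v|>a$ we have $\Psi_K(v)\ge e^K$. Altogether,
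\begin{equation*}
\Psi_K(v)-2\ge e^{\rho(a)}1_{\{|v|>a\}}-2v_0^{-2}\min(v^2,1).
\end{equation*}
By (\ref{jump}), the left side of (\ref{gain}) is at least $(\delta a^{-2}e^{\rho(a)}-2v_0^{-2})\,m(a\tau_k)$. Condition (C.2) allows us to make this factor positive. The claim is proved.

By (\ref{gain}), one of the two vectors $\lambda_k=\pm a\tau_k$ satisfies $\E e^{r(\lambda_k^TY)}\ge1+\delta'm(\lambda_k)$. Also $m(\lambda_k)>0$ by fullness, and $m(\lambda_k)\to0$ by dominated convergence. Apply Lemma \ref{tilt} to $Z_k=\lambda_k^TY$ at the point $x/2$, and use $\rho\ge r$. Finally, $n_km(\lambda_k)$ is bounded, so (\ref{full}) gives $\lambda_k=O(n_k^{-1/2})$.
\end{proof}

\noindent We can now prove the theorem. Suppose that $Y$ does not satisfy (N).

If (\ref{HK}) fails, then $T_n(\theta)$ is liberal by Proposition \ref{key}, because (\ref{weak}) gives $T_n(\theta)\ge2\sum_i\rho(\lambda^TY_i)$ for every $\lambda$.

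If (\ref{HK}) holds, let $Z$ be a coordinate of $Y$ and put $U(t):=\E\min(Z^2,t^2)$. For almost all $t$ we have $U'(t)=2t\P(|Z|>t)$, which is $o(U(t)/t)$. Hence $U(t)=O(t^{1/2})$ and $\P(|Z|>t)=O(t^{-3/2})$. So $Y$ is integrable. By (F.1), its mean is not zero. Then $T_n(\theta)\to+\infty$ by Theorem \ref{direct}(2), and the sequence is again liberal.

This proves the first assertion. Together with (\ref{level}) it gives (c)$\Rightarrow$(a). Theorem \ref{direct}(1) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. \qed

\subsection{Proof of Theorem \ref{model}}

The next lemma reduces the problem to a fixed parameter. Write $Y_i^\circ:=\Gamma^TY_i$.

\begin{lemma}\label{reduce}
Assume {\rm(A.1-3)}. Almost surely, the following holds for all $C,\varepsilon>0$.
\begin{enumerate}
\item[(i)] Uniformly over the pairs $(w,\theta)\in\mathcal W_n(C)\times\Theta$ with $\sum_iw_ig(X_i,\theta)=0$,
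\begin{equation*}
\sum_iw_iY_i+nG(\theta-\theta_0)=o(\sqrt n),\quad\text{and hence}\quad\sum_iw_iY_i^\circ=o(\sqrt n).
\end{equation*}
\item[(ii)] There is $n_0$ with the following property. Let $n\ge n_0$, and let $z\mapsto w(z)$ be a continuous map from the ball $\{|z|\le\varepsilon\sqrt n\}$ of $\R^{l-d}$ into $\mathcal W_n(C)$ such that $\sum_iw_i(z)Y_i^\circ=z$. Then $\sum_iw_i(z)g(X_i,\theta)=0$ for some $z$ in this ball and some $\theta\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\mathcal W_n(C)$ and any function $f$,
\begin{equation*}
\Big|\sum_i(w_i-1)f(X_i)\Big|\le C\Big(\sum_i|f(X_i)|^2\Big)^{1/2}.
\end{equation*}
By (F.3), the right side is $o(n)$ if $f$ is integrable, and $o(n^{3/4})$ if $|f|^{4/3}$ is integrable. We combine this with (F.3) for the unweighted sums, and with the uniform law of large numbers, which holds under (A.1). Uniformly in $w\in\mathcal W_n(C)$ and $\theta\in\Theta$, we obtain
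\begin{gather*}
\sum_iw_ig(X_i,\theta)=n\E g(X,\theta)+o(n),\\
\sum_iw_iY_i=o(n^{3/4}),\qquad\sum_iw_iD(X_i)=nG+o(n^{3/4}).
\end{gather*}
Define the remainder
\begin{equation*}
R_n(w,\theta):=\sum_iw_ig(X_i,\theta)-\sum_iw_iY_i-nG(\theta-\theta_0).
\end{equation*}
Since $|w_i|\le1+C$, assumption (A.3) gives a constant $C'$ such that, for $\theta$ near $\theta_0$ and large $n$,
\begin{equation}\label{rem}
|R_n(w,\theta)|\le o(n^{3/4})|\theta-\theta_0|+C'n|\theta-\theta_0|^2 .
\end{equation}

(i) For the pairs considered, $\E g(X,\theta)=o(1)$. So $\theta\to\theta_0$ uniformly, by (A.1-2). Then (\ref{rem}) yields
\begin{equation*}
n|G(\theta-\theta_0)|\le o(n^{3/4})+o(n)|\theta-\theta_0| .
\end{equation*}
As $G$ has rank $d$, it follows that $\theta-\theta_0=o(n^{-1/4})$. A second use of (\ref{rem}) gives $R_n=o(\sqrt n)$, which is the assertion.

(ii) Put $G^+:=(G^TG)^{-1}G^T$ and choose $\eta>0$ with $C'\eta^2<\varepsilon$. On the product of the balls $\{|z|\le\varepsilon\sqrt n\}$ and $\{|\theta-\theta_0|\le\eta n^{-1/4}\}$, consider the continuous map
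\begin{equation*}
(z,\theta)\mapsto\Big(-\Gamma^TR_n(w(z),\theta),\ \ \theta_0-\frac1nG^+\Big[\sum_iw_i(z)Y_i+R_n(w(z),\theta)\Big]\Big).
\end{equation*}
By (\ref{rem}), for large $n$ its first component has norm at most $\varepsilon\sqrt n$, and its second is $\theta_0+o(n^{-1/4})$. These bounds do not depend on the map $w(\cdot)$. Brouwer's theorem therefore gives a fixed point. There, the vector $\sum_iw_i(z)g(X_i,\theta)$ is annihilated by both $\Gamma^T$ and $G^+$, so it is zero.
\end{proof}

\noindent\emph{Part (1).} Let $A_n^\circ$ be norming matrices for $Y^\circ$, with $\|A_n^\circ\|\le c_1n^{-1/2}$, and put $s_n^\circ:=A_n^\circ\sum_iY_i^\circ$. We use Lemma \ref{quad} for $Y^\circ$.

Consider the weights (\ref{weights}) at $h=A_n^\circ z$, for $|z|\le\varepsilon\sqrt n$. They sum to $n$ and satisfy $\sum_iw_iY_i^\circ=z$. If $C$ is large, they all lie in $\mathcal W_n(C)$ with probability as close to one as we wish. By Lemma \ref{reduce}(ii), one of them is admissible for $T_n(\Theta)$. Hence
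\begin{equation*}
T_n(\Theta)\le(|s_n^\circ|+c_1\varepsilon)^2+o_P(1).
\end{equation*}

In particular $T_n(\Theta)=O_P(1)$. By Lemmas \ref{basic}(i) and \ref{reduce}(i), the optimal weights then satisfy $A_n^\circ\sum_iw_iY_i^\circ=o_P(1)$. Lemma \ref{quad} gives $T_n(\Theta)\ge|s_n^\circ|^2+o_P(1)$. Letting $\varepsilon\to0$ in the upper bound, we conclude that
\begin{equation}\label{J}
T_n(\Theta)=|s_n^\circ|^2+o_P(1)\dto\chi^2_{l-d}.
\end{equation}

\smallskip
\noindent\emph{Part (2).} Since $Y^\circ$ is full and centered, (F.1) shows that (\ref{HK}) fails for it. Fix a large $x$, and apply Proposition \ref{key} to $Y^\circ$ at the point $x+1$. On the event $T_{n_k}(\Theta)\le x$, the optimal weights lie in $\mathcal W_{n_k}(C)$, with $C$ depending only on $x$. We have $\lambda_k=O(n_k^{-1/2})$. So (\ref{weak}) and Lemma \ref{reduce}(i) give, on this event,
\begin{equation*}
2\sum_{i=1}^{n_k}\rho(\lambda_k^TY_i^\circ)\le x+o(1),
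\end{equation*}
where $o(1)$ tends to zero a.s. Therefore $\liminf_k\P(T_{n_k}(\Theta)>x)\ge e^{-\kappa(x+1)/2}$. After a slight increase of $\kappa$, this says that $T_n(\Theta)$ is liberal.

\smallskip
\noindent\emph{Part (3).} Here $2\sum_i\varphi(w_i)=|w-\one|^2$. Under the constraints $\sum_iw_i=n$ and $\sum_iw_iY_i^\circ=z$, its minimum is
\begin{equation*}
H_n(z):=\Big(z-\sum_iY_i^\circ\Big)^T(V_n^\circ)^{-1}\Big(z-\sum_iY_i^\circ\Big),
\end{equation*}
where $V_n^\circ:=\Gamma^TV_n\Gamma$. The minimizing weights are affine in $z$. By (\ref{full}), $|H_n(z)^{1/2}-H_n(0)^{1/2}|\le|z|/\sqrt{cn}$ for large $n$. The two parts of Lemma \ref{reduce} then show that, for every $K$,
\begin{equation*}
\min(T_n(\Theta),K)-\min(H_n(0),K)\to0\quad\text{a.s.}
\end{equation*}
So $H_n(0)\dto\chi^2_{l-d}$. Now $\frac{n-1}nH_n(0)$ is Hotelling's statistic for $Y^\circ$ at the origin. By Theorem 2.1 of \cite{WZ2026}, this statistic has a $\chi^2_{l-d}$ limit for a full vector in $\R^{l-d}$ only if the vector is centered and in the generalized domain of attraction of the normal law. This is the only place where their theorem is used. \qed

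\subsection{Proof of Theorem \ref{estimate}}

The matrix $U_n:=(J_n^TJ_n)^{-1/2}J_n^T$ has $d$ orthonormal rows. Complete them by the $l-d$ rows of a matrix $O_n$ to an orthonormal basis of $\R^l$. By (N), and compactness of the orthogonal group, the vector $(U_ns_n,O_ns_n)$ is asymptotically standard normal.

Since $O_nA_nG=0$, we have $O_nA_n=A_n^\circ\Gamma^T$ with $A_n^\circ:=O_nA_n\Gamma$. So $Y^\circ$ satisfies (N) with $s_n^\circ=O_ns_n$, and (\ref{J}) gives
\begin{equation}\label{J2}
T_n(\Theta)=|O_ns_n|^2+o_P(1).
\end{equation}
If $l=d$, this formula holds with $O_ns_n=0$, by Lemma \ref{reduce}(ii) with $w=\one$.

Let $w$ be optimal at $\widehat\theta_\phi$, and put $h:=\sum_iw_i\xi_i$. By Lemma \ref{basic}(i) we have $|w-\one|=O_P(1)$, so $h=O_P(1)$ by (F.2). Lemma \ref{reduce}(i) gives $h=-J_n(\widehat\theta_\phi-\theta_0)+o_P(1)$. Since $T_n(\Theta)\ge v_n(h)$, Lemma \ref{quad} yields
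\begin{equation*}
T_n(\Theta)\ge|O_ns_n|^2+\big|U_ns_n+(J_n^TJ_n)^{1/2}(\widehat\theta_\phi-\theta_0)\big|^2+o_P(1).
\end{equation*}
Comparison with (\ref{J2}) shows that $(J_n^TJ_n)^{1/2}(\widehat\theta_\phi-\theta_0)=-U_ns_n+o_P(1)$. Finally, Theorem \ref{direct}(1) and (\ref{J2}) give $T_n(\theta_0)-T_n(\Theta)=|U_ns_n|^2+o_P(1)$. \qed

\subsection{Proof of Theorem \ref{power}}

\emph{Part (1).} For $\gamma<0$ and $v>0$,
\begin{equation*}
\rho(v)=\frac{1-(1+(1-\gamma)v)^{\gamma/(\gamma-1)}}{\gamma}.
\end{equation*}
This grows like a positive power of $v$, so (C.2) holds. For $\gamma=0$ we have $\Psi(v)=\max(2,1+|v|)$, so (C.1) holds.

Now let $0<\gamma<1/\log2$ and $\varphi=\varphi_\gamma$. As $v\to+\infty$, $\rho(v)$ increases to $\varphi(0)=1/\gamma$. Hence $\liminf\Psi\ge e^{1/\gamma}>2$. To obtain (C.1), it remains to show that
\begin{equation}\label{two}
e^{\varphi(a)+va}+e^{\varphi(b)-vb}\ge2\qquad\text{for all }a,b\ge0,\ v\in\R.
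\end{equation}

This is clear if $a=b=0$. Otherwise put $p:=b/(a+b)$ and $y:=2p-1$, and define
\begin{equation*}
k(y):=\tfrac12\big[(1+y)\log(1+y)+(1-y)\log(1-y)\big].
\end{equation*}
Concavity of the logarithm gives $\log(e^A+e^B)\ge pA+(1-p)B+\log2-k(y)$. Since $pa=(1-p)b$, the terms in $v$ cancel, and (\ref{two}) will follow from
\begin{equation}\label{entropy}
p\varphi(a)+(1-p)\varphi(b)\ge k(y).
\end{equation}

For $y=\pm1$, this reads $1/\gamma\ge\log2$. For $|y|<1$, write $a=c/(1+y)$ and $b=c/(1-y)$. Put $\beta:=1-\gamma$, and let $M=M(y)$ be the power mean of order $\beta$ of $1+y$ and $1-y$ (the geometric mean if $\beta=0$). Substitution in $\varphi_\gamma$ gives
\begin{equation*}
p\varphi(a)+(1-p)\varphi(b)=M\varphi(c/M)+\frac{1-M}\gamma\ge\frac{1-M}\gamma .
\end{equation*}
It is therefore enough to prove that the even function $F:=(1-M)/\gamma-k$ is nonnegative on $[0,1[$. We have $F(0)=F'(0)=0$ and
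\begin{equation*}
F''(y)=M^{1-2\beta}(1-y^2)^{\beta-2}-(1-y^2)^{-1}.
\end{equation*}
Set $y=\tanh u$ with $u\ge0$. Then $M=(\cosh\beta u)^{1/\beta}/\cosh u$, and $F''(y)$ has the sign of
\begin{equation*}
\Delta(u):=\log\cosh u+\frac{1-2\beta}{\beta}\log\cosh\beta u,
\end{equation*}
where the second term is $0$ if $\beta=0$.

If $0\le\beta<1$, then $\Delta\ge0$. Indeed, for $\beta>0$ we have $(1-2\beta)/\beta>-1$ and $0\le\log\cosh\beta u\le\log\cosh u$. So $F$ is convex, and $F\ge0$.

If $\beta=-\sigma$ with $0<\sigma<1$, then
\begin{equation*}
\Delta''(u)=(\cosh u)^{-2}-\sigma(1+2\sigma)(\cosh\sigma u)^{-2}.
\end{equation*}
The ratio $\cosh u/\cosh\sigma u$ is increasing, so $\Delta''$ can change sign only once, from positive to negative. Since $\Delta(0)=\Delta'(0)=0$, the same is true of $\Delta$. Thus $F$ is convex on an interval $[0,y_0]$ and concave on the rest of $[0,1[$. It is nonnegative on the first interval. As $y\to1$, we have $M\to0$ and $F(y)\to1/\gamma-\log2>0$. By concavity, $F$ is nonnegative on the second interval too. This proves (\ref{entropy}), and hence (C.1).

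\smallskip
\noindent\emph{Part (2).} We use the dominance of the largest terms under slowly varying tails, which goes back to \cite{Darling1952}. Let $Y=\epsilon\,e^{1/U}$, where $U$ is uniform on $]0,1[$ and $\epsilon$ is an independent symmetric sign. Order the sample by decreasing modulus as $Y_{(1)},Y_{(2)},\ldots$, and let $U_{(1)}<U_{(2)}<\cdots$ be the corresponding uniform variables. For fixed $k$, the pair $(nU_{(k)},nU_{(k+1)})$ converges in law to a pair of distinct positive variables. Hence
\begin{equation}\label{dom}
n\,|Y_{(k+1)}|/|Y_{(k)}|\to0\quad\text{in probability.}
\end{equation}

Let $\nu_n$ be the length of the initial run of equal signs among the $Y_{(j)}$. Then $\P(\nu_n=k)=2^{-k}$ for $k<n$. On the event $\nu_n=k$, put
\begin{equation*}
\tau:=-\frac1{Y_{(k)}}\sum_{j>k}Y_{(j)},\qquad c:=\frac n{n-k+\tau}.
\end{equation*}
Apply (\ref{dom}) at $k$ and at $k+1$. Outside an event of vanishing probability we have $0<\tau<1/2$, and then $c=1+O(1/n)$.

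Give weight $0$ to the first $k-1$ points, weight $c\tau$ to $Y_{(k)}$, and weight $c$ to the others. Both constraints hold. By convexity $\varphi(c\tau)\le\varphi(0)$, and by (\ref{phi}) $n\varphi(c)\to0$. Thus $T_n(\theta)\le2k\varphi(0)+o_P(1)$ on this event. Summing over $k$,
\begin{equation*}
\limsup_{n\to\infty}\P(T_n(\theta)>x)\le\sum_{k\ge x/(2\varphi(0))}2^{-k}\le2^{\,1-x/(2\varphi(0))}.
\end{equation*}
This $Y$ is full and not integrable, so it violates (N), while $T_n(\theta)$ is not liberal. The last assertion of the theorem now follows from part (1) and Theorem \ref{main}. \qed

\end{document}
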